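# Rigorous phase diagram and domain wall dynamics of an interacting two-species catalytic surface reaction model

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the one-dimensional monomer-monomer reaction in which species $A$ and $B$ arrive with probabilities $p$ and $1-p$, and a like neighbor reduces the adsorption probability by a factor $r$. Cluster mean-field theory predicts a reactive steady state for every $r<1$, whereas simulations find one only below a threshold $r_c\approx0.74$. We prove that $0<r_c<1$. A reactive steady state exists in an explicit region of strong repulsion. For all $r$ sufficiently close to 1 there is none at any $p$, and the two saturated phases meet on a first-order line at $p=1/2$. On this line the domain walls scale to annihilating Brownian motions, and the exponents for defect survival and interface collapse are exactly $\delta=1/2$ and $\delta'=3/2$. The proofs use neither duality nor monotonicity.

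## I. Introduction

A catalytic surface can keep reacting indefinitely, or it can become covered by one reactant and stop. Lattice models of this competition [1] are basic examples of absorbing phase transitions. When there are two equivalent absorbing states in one dimension, the number of domain walls is conserved modulo 2. The transition is then expected to belong to the class of branching annihilating walks with an even number of offspring (BAWe) [2].

Zhuo, Redner and Park [3] introduced a model of this kind by adding a repulsion between like monomers to the reaction $A+B\to0$. Brown, Bassler and Browne [4] located its bicritical point by simulation at $p=1/2$, $r=0.7435(15)$, and measured BAWe exponents there. They also found that the site, pair and triple approximations all disagree with the simulations, keeping the reactive phase open up to $r=1$. Later simulations refined the exponents of this class [5,6], and field theory explains why weak branching should not sustain activity [7]. These works do not prove that either part of the phase diagram exists.

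The rigorous results that we know of concern $r=1$. For $p\neq1/2$, Grannan and Swindle [8] excluded a reactive steady state, and Mountford and Sudbury [9] proved that the majority species saturates the lattice. For $p=1/2$, Mountford [10] excluded translation invariant reactive steady states. Steif and Sudbury [11] review these results. The line $r=1$ is special because the rate at which a vacancy accepts a monomer does not depend on its neighbors. In particular, the difference of the coverages is conserved on average at $p=1/2$. Any repulsion destroys this conservation law.

The present paper treats the interacting model. We prove that it has both a reactive phase and a first-order line of positive length, and we determine the defect and interface exponents on that line. The reactive window that the cluster approximations predict near $r=1$ therefore does not exist.

Section II defines the model and states the results. Section III treats strong repulsion, and Sec. IV gives estimates at $r=1$. Section V shows that such estimates force the walls to behave as annihilating Brownian motions. Section VI uses this to carry the estimates from one length scale to the next for $r$ near 1. Section VII is a summary.

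## II. The Model

Each site of $\mathbb Z$ holds an $A$, a vacancy $V$, or a $B$, written $\sigma_x=1,0,-1$. Unlike monomers are never adjacent. At each vacancy an $A$ arrives at rate $p$ and a $B$ at rate $q=1-p$. The arrival is accepted with probability $r\in(0,1]$ if a neighbor is of the same species, and with probability 1 otherwise. An accepted monomer with no unlike neighbor adsorbs. Otherwise it leaves the lattice together with one unlike neighbor, chosen uniformly.

| Neighborhood | $A$ arrives | Rate | $B$ arrives | Rate |
|---|---|---|---|---|
| $VVV$ | $VAV$ | $p$ | $VBV$ | $q$ |
| $AVV$ | $AAV$ | $pr$ | $VVV$ | $q$ |
| $AVA$ | $AAA$ | $pr$ | $AVV$ or $VVA$ | $q/2$ each |
| $AVB$ | $AVV$ | $pr$ | $VVB$ | $qr$ |

The other rates follow by reflection and by exchanging $(A,p)$ with $(B,q)$. This is the rule stated in the text of Ref. [4]; some entries of the table there carry an additional factor $r$. We construct the process from independent Poisson clocks at the sites and write $\mathcal L$ for its generator.

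Each accepted arrival changes one $\sigma_y$, within distance 1 of the arrival, by $+1$ for an $A$ and by $-1$ for a $B$. No influence crosses a site while it remains occupied. We call this *shielding*. It allows us to treat the two ends of an occupied run as ends of half-lines for as long as a chosen site in the run stays occupied.

Let $N_I$ be the number of vacancies in an interval $I$, and $N$ their total number. If the lattice is saturated far to the right, the *edge* $Z$ is the position of the rightmost vacancy, or $-\infty$ if there is none. The edge advances by at most one site at a time. By reflection, every estimate for $Z$ also applies to a leftmost vacancy.

A configuration with $N<\infty$ is a *defect* if its two tails are of the same species, and an *interface* otherwise. Its *width* is the number of sites in the smallest interval containing its vacancies. The *collapse time* $\tau$ is the first time that $N=0$ for a defect, or $N=1$ for an interface. An interface with $N=1$ is *minimal*. A *cycle* is the evolution of a minimal interface until it becomes minimal again after its first jump.

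As in Ref. [4], $P(t)$ is the probability that a defect started from one vacancy survives to time $t$. We write $P'(t)$ for the probability that a cycle lasts longer than $t$. A steady state is *reactive* if it is not a mixture of the two saturated states.

**Theorem 1.** *Let $0<p<1$ and $0<r\le\frac1{250}\min(p/q,q/p)^2$.*

*(a) Starting from the empty lattice, the probability that $\ell$ given consecutive sites are all occupied is at most $C(3/4)^\ell$ at all times. There is a translation invariant reactive steady state obeying the same bound.*

*(b) A single vacancy in either saturated state has positive probability of never collapsing.*

*(c) An initially empty ring of $n$ sites saturates by time $t$ with probability at most $Ctn(3/4)^n$.*

**Theorem 2.** *There is an $r_1<1$ such that, for $r_1<r\le1$, no reactive steady state exists at any $p$. More precisely:*

*(a) Let $p>1/2$. From any initial configuration, almost surely either every site is eventually $A$ forever, or the whole lattice is $B$ at a finite time. The latter is impossible if infinitely many sites are initially not $B$. The symmetric statement holds for $p<1/2$.*

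*(b) Let $p=1/2$. For every $x>0$,*
$$\limsup_{t\to\infty}\ \sup_{\sigma(0)}\ \mathbb P\big(\text{there is a vacancy in }[-x\sqrt t,x\sqrt t]\text{ at time }t\big)\le Cx .$$
*For any translation invariant initial law, the vacancy density obeys $\int_0^t x_V\,ds\le C\sqrt t$.*

*(c) Let $p=1/2$. Under diffusive scaling, finitely many separated walls converge to annihilating Brownian motions, in the sense of Lemma 3. Moreover,*
$$P(t)=t^{-1/2+o(1)},\qquad P'(t)=t^{-3/2+o(1)} .$$

Let $r_c$ be the supremum of the values of $r$ for which some $p$ admits a reactive steady state. The two theorems give $1/250\le r_c<1$.

## III. The reactive phase

We prove Theorem 1 with a Lyapunov function built from runs of $A$. Runs of $B$ are treated symmetrically. The product form of the function is inspired by the renewal measure of Holley and Liggett for the contact process [12].

We begin on a ring of $n$ sites. A *long run* is a maximal block of at least two $A$'s. A *chain* is a nonempty list $R_1,\dots,R_k$ of distinct long runs, in clockwise order starting from $R_1$. It may skip runs. With $d_i$ the number of sites between $R_i$ and $R_{i+1}$, its weight is
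$$\prod_{i=1}^k\gamma\theta^{|R_i|}\ \prod_{i=1}^{k-1}(d_i+3)^{-2},\qquad \theta=\frac43,\quad \gamma=\frac q{6p}.$$
Let $F$ be the sum of the weights of all chains, with $F=0$ on a saturated ring.

Removing the end site of a long run costs each chain containing that run at least a quarter of its weight. Adsorbing an $A$ next to an $A$ creates a new long run. We charge each chain containing the new run to the old chain in which that run is replaced by the zero, one or two long runs it absorbed. We ignore the disappearance of old chains in an adsorption, since it only lowers $F$.

Fix an old chain and measure changes in units of its weight. The hypothesis implies that $r$, $pr/q$ and $p^2r/q^2$ are all at most $1/250$. Each end of a run in the chain borders a vacancy, and there are three cases.

1. The site beyond the vacancy is $B$. The run cannot grow there, and it shrinks at rate $qr$. The contribution is at most $-qr/4$.

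2. The vacancy alone separates $R_i$ from $R_{i+1}$. Removals occur at total rate $q$ and multiply the weight by at most $\frac34\cdot\frac{16}{25}$. Merging occurs at rate $pr$ and creates weight $16\theta/\gamma$. The two ends together contribute at most
$$-\tfrac{13}{25}q+128p^2r/q\le-0.008\,q\le-2\,(qr/4).$$

3. In all other cases the run shrinks at rate at least $q/2$. Any growth charged to this chain adds one or two sites, and creates weight at most $\theta^2(6/4)^2=4$. The contribution is at most $-q/8+4pr\le-qr/4$.

It remains to count new runs that absorb no long run. Such a run has length 2 or 3 and appears at rate pr. The position of either of its ends determines the event. If it appears in a gap of $d$ sites and leaves gaps $d'$ and $d''$, then $d+3\le(d'+3)+(d''+3)$. The weight created is therefore at most
$$\gamma\theta^3\frac{(d+3)^2}{(d'+3)^2(d''+3)^2}\le\gamma\theta^3\left[\frac2{(d'+3)^2}+\frac2{(d''+3)^2}\right].$$
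We assign one term to each end facing the gap. A new run placed first or last in the chain creates less than one such term. Since $\sum_{j\ge4}j^{-2}\le2/7$, the total per end is at most $\frac47pr\gamma\theta^3<0.23\,qr$.

Each end thus contributes at most $-qr/50$, and each chain has at least two ends. Adding the new chains that are charged to the empty list gives
$$\mathcal LF\le-\frac{qr}{25}F+npr\gamma\theta^3\le-\frac{qr}{25}(F-10n).\tag{1}$$

Starting from the empty ring, $\mathbb EF\le10n$ at all times. The mean number of runs of length $m\ge2$ is then at most $10n\gamma^{-1}\theta^{-m}$. Saturation occurs only from a run of length $n-1$, and at rate at most 1. This proves (c).

A run of length $m$ contains $m-\ell+1$ windows of length $\ell$. Summing over $m$, dividing by $n$, and letting $n\to\infty$ at fixed time gives the bound in (a). Any limit point of the time-averaged laws is the required steady state.

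For (b), consider a defect on $\mathbb Z$ with $A$ tails and width $w$. Use only chains that begin and end with the two infinite runs, and give those two runs the joint factor $\theta^{-w}$. Put $F=1/\gamma$ on the saturated state, which is the value assigned by the merging factor in case 2. The same accounting applies with no source term, so $F$ is a nonnegative supermartingale. A block of $w$ vacancies therefore collapses with probability at most $\gamma\theta^{-w}$. A single vacancy grows to such a block with positive probability, for every $w$. ∎

## IV. The noninteracting model

Consider a sequence of parameters $(p_n,r_n)$ and integers $L=L_n\to\infty$. We call it *diffusive* if the following four properties hold. The constant $K\ge1$ must not depend on $n$ or on the initial configuration.

* **(D1)** $\mathbb E\int_0^{\ell^2}N_I\,dt\le K\ell^2$ for every interval $I$ of $\ell\le L$ sites.
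* **(D2)** If $Z_0\le0$, then $\mathbb E\max_{t\le\ell^2}Z_t^+\le K\ell$ for all integers $1\le\ell\le L$.
* **(D3)** From any sequence of configurations of width $o(L)$, $\tau/L^2\to0$ in probability.
* **(D4)** Start a minimal interface at the origin with $A$ on the left, and divide space by $L$ and time by $L^2$. Its leftmost and rightmost vacancies converge in law to the same Brownian motion, with variance $\kappa>0$ per unit time and drift $v$. Also $L^{-2}\int_0^{tL^2}N\,ds\to\nu t$ in probability, for a constant $\nu$.

For a cycle, let $T$ be its duration and $Y=\int_0^TN\,dt\ge T$. Let $W$ be one plus the greatest distance of a vacancy from the starting site. The position of an interface with $A$ on the left is
$$X=\sum_x x\,m_x,\qquad m_x=\tfrac12(\sigma_x-\sigma_{x+1}).$$
Each accepted $A$ changes $X$ by $\frac12$, and each accepted $B$ by $-\frac12$. Let $\Delta X$ be the change over a cycle.

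**Lemma 1.** *At $p=1/2$, $r=1$, properties (D1)–(D3) hold for every sequence $L\to\infty$. Furthermore $\mathbb EY<\infty$, $\mathbb EW^2<\infty$, and*
$$\mathbb EY=4\,\mathbb ET,\qquad \mathbb E(\Delta X)^2=\mathbb ET.\tag{2}$$

*Proof.* Put $\psi_x=\frac12$ at the center of $AVA$, $\psi_x=-\frac12$ at the center of $BVB$, and $\psi_x=\sigma_x$ otherwise. The table of rates gives
$$\mathcal L\sigma_x=\tfrac12(\psi_{x-1}-2\psi_x+\psi_{x+1}).\tag{3}$$

*Vacancies.* Choose $\varphi$ with $0\le\varphi\le1$, equal to 1 on $I$ and its two neighboring sites, supported on $O(\ell)$ sites, and with second differences $O(\ell^{-2})$. The sum $\sum\varphi_x\sigma_x$ is $O(\ell)$, and by (3) its drift is $O(1/\ell)$. Its martingale part is therefore $O(\ell)$ up to time $\ell^2$. The variance of that martingale grows at rate at least $N_I$. This proves (D1).

*The edge.* We adapt Krylov's argument for compact support [13]. Suppose all sites $x>0$ are initially $A$. For $x\ge0$, let $O_x$ be the amount of time in $[0,\ell^2]$ during which $Z\ge x$. We claim that for $d\ge2$ and $b\ge1$,
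$$\mathbb P(O_x\le a,\ O_{x+d}>b)\le\frac{Ca}{d\sqrt b}.\tag{4}$$

Let $U=\sum_y(y-x)^+(1-\sigma_y)$, which starts at 0. By (3), $\mathcal LU=\frac12(1-\psi_x)\le\mathbf 1_{Z\ge x}$. When $Z\ge x+d$, $U$ makes jumps of size at least $d/2$ at rate at least 1. Put $m=d\sqrt b$ and $f(u)=1-e^{-u/m}$. For a jump $j$,
$$f(u+j)-f(u)-jf'(u)=-e^{-u/m}\big(e^{-j/m}-1+j/m\big)\le 0 .$$
Hence, while $U<m$,
$$\mathcal Lf(U)\le m^{-1}\mathbf 1_{Z\ge x}-(c/b)\mathbf 1_{Z\ge x+d}.$$
Stop when $U\ge m$, when the time spent in $\{Z\ge x\}$ exceeds $a$, or at time $\ell^2$. At that time the nonnegative quantity $f(U)+(c/b)\int\mathbf 1_{Z\ge x+d}\,dt$ has mean at most $a/m$. On the event in (4) it is at least $\min(1-e^{-1},c)$. This proves (4).

Take $\ell=4^n$ and a large integer $G$. Put $a_k=16^{n-k}$, $x_0=0$ and $x_{k+1}=x_k+G\ell2^{-k}$. Since $O_0\le a_0$, (4) gives
$$\mathbb P(O_{x_n}>1)\le\sum_{k<n}\mathbb P(O_{x_k}\le a_k,\ O_{x_{k+1}}>a_{k+1})\le\frac{4C}G\sum_k2^{-k}.$$
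If the edge reaches $x_n$ by time $\ell^2-2$, that site stays vacant for two more time units with probability at least $e^{-2}$. For $G$ large, independently of $n$, the edge therefore reaches $2G\ell\ge x_n$ by time $\ell^2-2$ with probability at most $1/2$. The strong Markov property turns this into an exponential tail on the scale $\ell$. This proves (D2), after rounding $\ell$ up to a suitable power of 4.

*Collapse.* For a defect of width $w$ with $A$ tails, $\sum(1-\sigma_x)\le2w$. This sum is a simple symmetric random walk, jumping at rate $N\ge1$ until it hits 0. Thus $\tau=O(w^2)$ in probability.

For an interface we use
$$H=\sum_xx^2m_x-X^2 .$$
This is an analogue of the number of inversions used for voter model interfaces [14,15], and (2) is an analogue of the equilibrium identity in Ref. [15].

Exchanging adjacent values $\sigma_x<\sigma_{x+1}$ preserves $X$ and $N$ and lowers $H$. Sorting the configuration thus shows that $H\ge N^2/4$. Translating the vacancies into $[1,w]$ shows that $H\le\sum_{x=1}^w(x-\frac12)(1+\sigma_x)\le w^2$. By (3), $\mathcal L\sum x^2m_x=1$. Since $X$ jumps symmetrically by $\pm\frac12$ at total rate $N$,
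$$\mathcal LH=1-N/4.\tag{5}$$

The table also gives $\mathcal LN=N_{AVB}+N_{BVA}-N_{VVV}$, where the terms count triples of sites. Each maximal block of vacancies contributes at least 1 to $N+\mathcal LN$, and exactly 2 if it separates unlike species. The number $k$ of blocks of the latter kind is odd, and
$$\mathcal L(H-N/5)\le1-\frac N{20}-\frac{2k}5\le-\frac N{40}+\mathbf 1_{\{k=1,\ N<24\}}.$$

When $k=1$ and $N<24$, all vacancies but one can be filled without any reaction. This happens within unit time with probability bounded below. The expected time spent in such states before $\tau$ is therefore bounded. Since $H-N/5\ge0$, we obtain
$$\mathbb E\int_0^\tau N\,dt\le C(1+w^2).$$
This proves (D3) and $\mathbb EY<\infty$.

*The cycle.* Apply (D2) when $W$ first reaches $w$. For $\epsilon w^2\ge1$ this gives
$$\mathbb P(W\ge2w)\le\mathbb P(T>\epsilon w^2)+C\sqrt\epsilon\ \mathbb P(W\ge w).$$
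Choose $C\sqrt\epsilon\le1/8$ and sum over $w=2^j$ with weights $4^j$. The partial sums are bounded because $\mathbb ET<\infty$, so $\mathbb EW^2<\infty$.

During a cycle $H\le4W^2$, and $H$ returns to its initial value. Optional stopping in (5) gives $\mathbb EY=4\,\mathbb ET$. Finally, $X$ is a martingale with $\mathbb E(\Delta X)^2=\mathbb EY/4$. ∎

## V. Domain wall dynamics

We first give a criterion for (D4).

**Lemma 2.** *Let $r_n\to r_*>0$, and suppose that the cycle at $(1/2,r_*)$ is almost surely finite. Suppose that the cycles at $(1/2,r_n)$ can be cut short by a stopping rule such that:*

* *the rule is invariant under reflection combined with exchange of species;*
* *it acts with probability $o(L^{-2})$;*
* *$Y$ and $W^2$ of the stopped cycles are uniformly integrable.*

*Then (D4) holds at $p=1/2$, with $v=0$, and with $\kappa=\mathbb E(\Delta X)^2/\mathbb ET$ and $\nu=\mathbb EY/\mathbb ET$ evaluated at $r_*$. If $r_*=1$, then (D4) also holds for $p_n=(1+h_n)/2$ with $h_nL\to\mu$, with $\kappa=1$, $\nu=4$ and $v=2\mu$.*

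*Proof.* The stopped cycles converge in law to the cycle at $r_*$, which has finitely many jumps. By uniform integrability the means of $T$, $Y$ and $(\Delta X)^2$ converge. By symmetry $\mathbb E\Delta X=0$.

Among $O(L^2)$ independent cycles, with probability tending to 1, none is cut, the largest $W$ is $o(L)$, and the largest $Y$ is $o(L^2)$. The law of large numbers and Donsker's theorem for triangular arrays now give (D4). We have $\kappa>0$ because a cycle can end one site away from its start.

For the biased process we change measure. Let $n_A,n_B$ count accepted arrivals, and let $a,b$ be their total rates at $p=1/2$. Under the unbiased law,
$$S=n_A-n_B-\int(a-b)\,ds$$
is a martingale with unit jumps and bracket at most $\int N\,ds$.

The maximum of $S^2$ over a stopped cycle is uniformly integrable. Indeed, the part of $S$ before $\int N\,ds$ reaches $y$ has bounded fourth moment, and the maximum of the remainder has second moment at most $4\,\mathbb E(Y-y)^+$.

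Over a stopped cycle, $2\Delta X-\Delta S=\int(a-b)\,ds$ has mean zero and modulus at most $(1-r_n)Y$. It tends to 0 in probability, and hence in $L^2$. It follows that $S-2(X-X_0)=o(L)$ on times of order $L^2$. Also $(n_A+n_B)/L^2\to4t$ at time $tL^2$, by (2).

The logarithm of the likelihood ratio of the biased process is therefore
$$h_nS-\tfrac12h_n^2(n_A+n_B)(1+o(1))\ \longrightarrow\ 2\mu\beta_t-2\mu^2t,$$
jointly with the convergence of $X/L$ to a standard Brownian motion $\beta$. The limiting ratio has mean 1. Le Cam's third lemma and the Cameron–Martin formula give (D4) with drift $2\mu$. ∎

Lemmas 1 and 2, with no cutting, show that every sequence at $(1/2,1)$ is diffusive, with $\kappa=1$, $\nu=4$ and $v=0$. For the rest of this section we fix an arbitrary diffusive sequence.

**Lemma 3.** *Suppose that the initial vacancy sets, divided by $L$, converge in the Hausdorff metric to a finite set $\{y_i\}$, and that the species on the complementary intervals do not depend on $n$. From each $y_i$ that separates unlike species, start an independent Brownian motion of variance $\kappa$. Give it drift $v$ if $A$ is on its left, and $-v$ otherwise. Let the paths annihilate when they meet. Then, jointly in law and on bounded time intervals:*

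* *the rescaled space-time set of vacancies converges to the union of these paths and the points $(y_i,0)$;*
* *the rescaled occupation measure of the vacancies converges to $\nu$ times that of the paths;*
* *$\tau/L^2$ converges to the first time that at most one path remains.*

*Proof.* Cut the configuration between the points $y_i$, extend each piece by saturated tails, and run the pieces independently. When two neighboring pieces come to be separated by a single occupied site, join them into one piece and run it with fresh clocks. The concatenation of the pieces has exactly the rates of the original process.

By (D3), each initial piece collapses in time $o(L^2)$. By (D2) and (D1), it meanwhile spreads by $o(L)$ and accumulates vacancy time $o(L^2)$. The defects disappear. The interfaces, if continued without joining, converge by (D4) to independent Brownian motions. We may realize this convergence almost surely.

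Almost surely these Brownian motions meet in pairs, at distinct first meeting times, and cross immediately on meeting. The first contact between pieces therefore converges in time and place to the first meeting. The joined piece is a defect of width $o(L)$. By (D1)–(D3) it disappears in time $o(L^2)$, with negligible spread and vacancy time, before touching another piece. The other pieces are unaffected. Repeating this argument for the finitely many later meetings proves the lemma. ∎

By passing to subsequences, Lemma 3 gives bounds that are uniform over configurations with a bounded number of vacancies in a window of size $O(L)$. The next lemma reduces arbitrary configurations to these.

**Lemma 4.** *Fix $u,\lambda>0$ and $0<\epsilon<1$. There is an $m$ such that the following holds for all large $n$ and every initial configuration. There is a stopping time $t_0\le\epsilon L^2$, and a configuration $\sigma'$ obtained from $\sigma(t_0)$ by keeping an interval that contains $[-\lambda L,\lambda L]$ and saturating the tails, such that with probability at least $1-\epsilon$:*

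* *$\sigma'$ has at most $m$ vacancies, all in $[-mL,mL]$;*
* *when run with the same clocks, $\sigma'$ and $\sigma$ agree on $[-\lambda L,\lambda L]$ throughout $[t_0,uL^2]$.*

*Proof.* Consider the blocks $I_j=[jsL,(j+1)sL)$ for $-J\le j<J$. The integers $J\ge8$ and $s>\lambda$ will be chosen in that order.

Apply (D1) with $\ell=\lfloor\sqrt\epsilon L\rfloor$. The number of vacancies in the union of the blocks, averaged over $[0,\ell^2]$, has mean at most $3KJs/\sqrt\epsilon$. Put $G=9K\epsilon^{-3/2}$ and $m=GJs$. Except with probability $\epsilon/3$, there is a first time $t_0\le\ell^2$ at which this number is at most $m$. Form $\sigma'$ by keeping everything between the outermost occupied sites of the union and continuing their species to infinity.

Call $I_j$ *thin* if $I_{j-1}\cup I_j\cup I_{j+1}$ contains at most $12Gs$ vacancies of $\sigma'$ at time $t_0$. At most $J/4$ blocks are not thin. On each side, at least $J/2$ thin blocks therefore lie strictly between the two central blocks and the outermost block.

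The probability that one of $m$ Brownian paths moves by $s/2$ before time $u$ is at most $Cme^{-cs^2}$. For fixed $J$, this is less than $\epsilon/4$ when $s$ is large. If no path moves that far, at most $12Gs$ of the points $y_i$ or their paths come near any given thin block. By Lemma 3, for large $n$ and except with probability $\epsilon/3$, every thin block of $\sigma'$ then contains an occupied run of length $L/(14G)$ at every time up to $uL^2$.

Now follow the sites where $\sigma$ and $\sigma'$ differ. A new discrepancy appears only within two sites of an old one. Until a central block is reached, the blocks on each side are thus reached in order from the outside.

When a discrepancy first comes within two sites of a thin block, the two configurations still agree on that block. Suppose it contains a run of length $L/(14G)$ at this stopping time. Apply (D2) to both ends of the run in both processes. With conditional probability at least $1/2$, the center of the run stays occupied in both for a time $c_1L^2$, where $c_1$ depends only on $K$ and $G$. By shielding, no discrepancy crosses it during that time.

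Count a step as a delay if this happens, or if the run is absent. On each side the number of delays before the center is reached dominates a binomial variable with at least $J/2-1$ trials and success probability $1/2$. Choose $J$ so that this variable exceeds $u/c_1$ except with probability $\epsilon/6$. This choice does not depend on $s$. Outside events of total probability $\epsilon$, the runs are always present and no discrepancy reaches the center by time $uL^2$. ∎

We use the following facts about driftless Brownian motions of variance $\kappa$. They follow from Lemmas 1 and 2 of Munasinghe, Rajesh, Tribe and Zaboronski [16].

* **(B1)** Coalescing Brownian motions have density at most $(\pi\kappa t)^{-1/2}$ at time $t$, from any initial set.
* **(B2)** Start $j\in\{2,3\}$ independent Brownian motions at $x_1<\dots<x_j$ in an interval of length at most 4. Put $Q=t^{-j(j-1)/4}\prod_{i<k}(x_k-x_i)$, with $t\ge1$. They avoid each other up to time $t$ with probability at most $CQ$. With probability at least $cQ$ they do so and end with all gaps in $(\sqrt t,2\sqrt t)$.

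Write $\overline{\mathbb P}$ for the upper limit, as $n\to\infty$, of the supremum of a probability over the allowed initial configurations. For an integer $R\ge2$, let $\rho_L$ be the smaller of $R^2L^2$ and the first time that the width reaches $RL$.

**Lemma 5.** *(i) Suppose all sites $x>0$ are initially $A$, and let $\beta$ be a standard Brownian motion. Then*
$$\overline{\mathbb P}(Z_{L^2}\ge xL)\le\mathbb P(\sqrt\kappa\beta_1-v\ge x),\qquad \overline{\mathbb P}\Big(\max_{t\le L^2}Z_t\ge xL\Big)\le\mathbb P\Big(\max_{t\le1}(\sqrt\kappa\beta_t-vt)\ge x\Big).$$

*(ii) If $v=0$, $x>0$, and $I$ has $L$ sites, then*
$$\overline{\mathbb P}\Big(\int_0^{L^2}N_I\,dt\ge xL^2\Big)\le C/x,\qquad \overline{\mathbb P}\big(N_{[-xL,xL]}(L^2)>0\big)\le Cx .$$

*(iii) Suppose $v=0$ and the initial width is at most $L$. For each $\zeta\in(0,1)$, $\overline{\mathbb P}(\tau>\rho_L)$ is at most $CR^{-1+\zeta}$ for defects and $CR^{-3+\zeta}$ for interfaces.*

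*The constants depend only on $\kappa$, $\nu$ and $\zeta$. In particular, they do not depend on $K$.*

*Proof.* By (D2), an edge advances by at most $\epsilon^{1/4}L$ before time $\epsilon L^2$, except with probability $O(K\epsilon^{1/4})$. By (D1), the mean vacancy time in $I$ during this period is $O(K\sqrt\epsilon L^2)$. An edge advances by $\lambda L$ before time $L^2$ with probability at most $K/\lambda$.

Apply Lemma 4, and then Lemma 3 from time $t_0$. Let $n\to\infty$, then $\epsilon\to0$, and then $\lambda\to\infty$. All errors involving $K$ vanish. It remains to bound the corresponding Brownian probabilities uniformly over finite initial sets.

For (i), the rightmost path has $A$ on its right, so its drift is $-v$. When it annihilates, the new rightmost path lies further left and has the same drift. The rightmost position is thus dominated by a single Brownian motion with drift $-v$.

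For $v=0$, realize the annihilating paths as those coalescing paths that carry an odd number of initial particles. Then (ii) follows from (B1) and Markov's inequality.

For (iii), outside the error events $\sigma'=\sigma(t_0)$, and the starting points $y_1<\dots<y_k$ lie in an interval of length 2. If two coalescing paths remain at time $t$, those from $y_1$ and $y_k$ have not met. This has probability at most $Ct^{-1/2}$.

If three remain, let $i$ be the last index whose path has joined that of $y_1$. The paths from $y_i,y_{i+1},y_k$ have then not met. By (B2), the probability is at most
$$C\sum_i(y_{i+1}-y_i)\,t^{-3/2}\le2Ct^{-3/2}.$$
An interface has an odd number of paths, so it has either one or at least three.

Take $t=R^{2-2\zeta/3}$. All paths lie between the two outer coalescing paths, so the width reaches $R$ before time $t$ with probability at most $C\exp(-cR^{2\zeta/3})$. Adding these bounds proves (iii). ∎

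## VI. Weak repulsion

Lemma 5 turns estimates with an arbitrary constant $K$ into estimates with fixed constants. This permits an induction on scales by contradiction, similar to the compactness method of Avellaneda and Lin in homogenization [17].

### A. Induction on scales

Call a length $L$ *good* for $(p,r)$ if the following hold for all the initial configurations concerned.

* **(G1)** $\mathbb P(\int_0^{L^2}N_I\,dt\ge RL^2)\le1/2$ for intervals of $L$ sites.
* **(G2)** $\mathbb P(\max_{t\le L^2}Z_t\ge RL)\le1/2$ if $Z_0\le0$, for either species on the right.
* **(G3)** From width at most $L$, $\mathbb P(\tau>\rho_L)$ is at most $R^{-1/2}$ for defects and $R^{-5/2}$ for interfaces.

Fix $R$ so large that the bounds of Lemma 5 for $\kappa=1$, $\nu=4$, $v=0$ and $\zeta=1/4$ are strictly smaller than these. Every sequence at $(1/2,1)$ is diffusive. Hence there is an $\ell_0\ge2$ such that all $L\ge\ell_0$ are good at $(1/2,1)$, with strict inequalities for the suprema. Put $\ell_k=\ell_0R^k$ and $h=2p-1$.

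**Lemma 6.** *(i) Let $L=\ell_{k_n}$ with $k_n\to\infty$, and let $r_n\to1$ and $h_nL\to\mu$. Suppose that every $\ell_k$ with $k<k_n$ is good both for $(p_n,r_n)$ and for $(1/2,r_n)$. Then the sequence is diffusive, with $\kappa=1$, $\nu=4$ and $v=2\mu$.*

*(ii) If every $\ell_k$ is good for a fixed $(1/2,r)$, then every sequence $L\to\infty$ at this point is diffusive, with $v=0$ and with $\kappa,\nu$ depending only on $r$.*

*Proof.* By the strong Markov property, (G1) and (G2) remain true with $R$ replaced by $jR$ and $1/2$ by $2^{-j}$. Properties (D1) and (D2) follow by covering each space-time region with a bounded number of regions of a good size.

To follow a finite configuration we use *stages*. Stage $k$ starts at width at most $\ell_k$ and lasts until collapse or until $\rho_{\ell_k}$. It takes time at most $\ell_{k+1}^2$ and ends at width at most $\ell_{k+1}$. If there has been no collapse, stage $k+1$ begins. A configuration of width $o(L)$ can run through a diverging number of good stages in time $o(L^2)$. By (G3), this proves (D3).

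Now consider a cycle at $p=1/2$. Its first jump takes an exponential time of mean $1/r$ and produces width 2. Run stages $0,1,\dots$ from there. In case (i), cut the cycle at the end of stage $k_n-1$. By (G3), stage $k$ is reached with probability at most $R^{-5k/2}$. The cut thus has probability $O(L^{-5/2})$. In case (ii) no cut is needed, and the cycle is almost surely finite.

Let $W_k$ be the larger advance of the two edges during stage $k$, and $Y_k$ the vacancy time in that stage. Given the past, $W_k/\ell_k$ has a uniform exponential tail. The same holds for the vacancy time in each block of $\ell_k$ sites, divided by $\ell_k^2$. A block at distance $j\ell_k$ is visited with probability exponentially small in $j$. Summing over blocks with the Cauchy–Schwarz inequality gives the conditional bounds
$$\mathbb EW_k^4\le C\ell_k^4,\qquad \mathbb EY_k^2\le C\ell_k^4 .$$
Minkowski's inequality then gives
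$$\|Y\|_{6/5}\le C\sum_kR^{-25k/12}R^{2k}<\infty,\qquad \|W\|_{12/5}\le C\sum_kR^{-25k/24}R^{k}<\infty,$$
uniformly in $n$. Lemma 2 now yields (D4). ∎

**Proposition 7.** *There is an $\epsilon_0>0$ such that $\ell_k$ is good whenever $1-r\le\epsilon_0$ and $|h|\ell_k\le\epsilon_0$.*

*Proof.* Otherwise, for each $n$ choose a counterexample $(h_n,r_n,k_n)$ for $\epsilon_0=1/n$, with $k_n$ as small as possible.

At a fixed scale, the probabilities in (G1)–(G3) are continuous in $(p,r)$, uniformly in the initial configuration. Indeed, outside an event of arbitrarily small probability they depend on a bounded number of clock rings. The inequalities are strict at $(1/2,1)$, so $k_n\to\infty$.

By minimality, Lemma 6(i) applies with $\mu=0$. Lemma 5 and the choice of $R$ then show that $\ell_{k_n}$ is good for large $n$. This is a contradiction. ∎

### B. The symmetric line

Let $p=1/2$ and $1-r\le\epsilon_0$. By Proposition 7 and Lemma 6(ii), every sequence $L\to\infty$ is diffusive.

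The first claim of Theorem 2(b) follows from Lemma 5(ii), with $L=\lfloor\sqrt t\rfloor$ and the Markov property at time $t-L^2$. It implies that no steady state contains vacancies. The density bound follows from (D1) and translation invariance. The convergence in Theorem 2(c) is Lemma 3.

We turn to the exponents. Put $\chi=1$ for defects and $\chi=3$ for interfaces. Given $\zeta>0$, Lemma 5(iii) shows that (G3) holds for all large $L$ with a sufficiently large ratio $R'$ and the bound $R'^{-\chi+2\zeta}$. Running stages with this ratio bounds $P(t)$ and $P'(t)$ above by $Ct^{-\chi/2+\zeta}$.

For the lower bounds take $j=2$ for defects and $j=3$ for interfaces, so that $\chi=j(j-1)/2$. Call a configuration *$L$-spread* if its vacancies form $j$ groups, each of width at most $\sqrt L$ and each separating unlike species, with gaps between $L$ and $2L$.

Start from such a configuration. By Lemma 3 and (B2), for large $L$ there is probability at least $cR'^{-\chi}$ that the groups do not touch up to time $R'^2L^2$ and end with gaps between $R'L$ and $2R'L$. Here $c$ does not depend on $R'$.

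The final widths are at most $\sqrt{R'L}$ except with probability $o(1)$. Indeed, each independent piece collapses in time $o(L^2)$. Its width is tight over all later times, because $\mathbb ET<\infty$ makes its shape a positive recurrent Markov chain.

Thus an $L$-spread configuration becomes $R'L$-spread without collapse with probability at least $cR'^{-\chi}/2$. A single vacancy reaches an $L$-spread configuration without collapse with positive probability, by opening a block of vacancies and then filling it appropriately. Iterating and letting $R'\to\infty$ gives the lower bounds $t^{-\chi/2+o(1)}$. This proves Theorem 2(c).

### C. Unequal rates

Let $p>1/2$. We will show that there are $\alpha,t_1>0$ such that
$$\sup\ \mathbb E\,e^{\alpha Z_{t_1}}<1,\tag{6}$$
where the supremum is over configurations that are $A$ at all $x>0$.

First suppose $pr>q$. Here a weighted sum suffices, in the spirit of Refs. [8,9]. Put $\Phi=\sum_xe^{\alpha x}(1-\sigma_x)$, so that $e^{\alpha Z}\le\Phi\le Ce^{\alpha Z}$. For small $\alpha$,
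$$\mathcal L\Phi\le-(pre^{-\alpha}-qe^{\alpha})\sum_{x\ \text{vacant}}e^{\alpha x}\le-c\,\Phi .$$
This gives (6) for large $t_1$.

The remaining values satisfy $0<h\le(1-r)/(1+r)$. If (6) failed for values of $r$ arbitrarily close to 1, it would therefore fail along a sequence with $r_n\to1$ and $0<h_n\to0$. Let $L$ be the largest $\ell_k$ with $h_n\ell_k\le\epsilon_0$. Along a subsequence, $h_nL\to\mu\in[\epsilon_0/R,\epsilon_0]$.

By Proposition 7 and Lemma 6(i), this sequence is diffusive with $\kappa=1$ and $v=2\mu$. Moreover $L$ itself is good, so $\mathbb P(Z_{L^2}\ge jRL)\le2^{-j}$. Choose $0<\alpha_0<\min(4\mu,R^{-1}\ln2)$. Integrating the tail bound of Lemma 5(i) gives
$$\limsup_n\ \sup\ \mathbb E\,e^{\alpha_0Z_{L^2}/L}\le e^{\alpha_0^2/2-2\mu\alpha_0}<1 .$$
This contradicts the failure of (6). Hence there is an $r_1\in[1-\epsilon_0,1)$ such that (6) holds for all $r>r_1$ and all $p>1/2$.

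The advance of the edge during a time $t_1$ is bounded by a Poisson variable. By (6) and the Markov property, $\mathbb E\max_{jt_1\le t\le(j+1)t_1}e^{\alpha Z_t}$ therefore decays geometrically in $j$. It follows that $Z_t\to-\infty$ almost surely, and that $\mathbb P(\sup_tZ_t\ge d)\le Ce^{-\alpha d}$. By shielding, a run of $2d+1$ $A$'s, with $d$ large and fixed, takes over the lattice with probability at least $1/2$.

Any vacancy can produce such a run within unit time, with probability bounded below. To see this, take a window of $2d+1$ sites around it. Let only $A$'s arrive in the window, and nothing within two sites outside it. These arrivals remove $B$'s and fill vacancies. The window contains a vacancy until it is entirely $A$, which takes a bounded number of accepted arrivals.

From every configuration other than all $B$, species $A$ thus takes over with probability bounded below. By Lévy's zero-one law, it takes over almost surely on the event that the lattice is never entirely $B$. If infinitely many sites are initially not $B$, then infinitely many of them are untouched at any finite time. This proves Theorem 2(a), and with it the absence of reactive steady states for $p\ne1/2$. ∎

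## VII. Summary

We have proved that the interacting monomer-monomer model has a reactive phase at strong repulsion and none at weak repulsion. For weak repulsion, the final $A$ coverage of an initially empty lattice jumps from 0 to 1 as $p$ crosses $1/2$. On this first-order line the walls scale to annihilating Brownian motions, and $\delta=1/2$, $\delta'=3/2$. These exact values differ from the values $0.287(4)$ and $0.700(10)$ measured at the bicritical point in Ref. [4].

The proof supports the explanation offered in Ref. [4] for the failure of mean-field theory. A wall that splits into three spreads to distance $L$ only with probability about $L^{-3}$, because the three walls must avoid one another. There are only of order $L^2$ attempts in the time needed to diffuse that far. This suppression involves arbitrarily large domains, which a closure on short clusters does not describe.

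Several questions remain open. The constant $r_1$ comes from a compactness argument and is not explicit, and the bound $1/250$ is far below the simulated threshold. We have not shown that the reactive phase ends at the same point at which the first-order line begins. The BAWe exponents at that point still rest on numerical evidence.
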